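\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{myDef}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nb}{\mathcal{N}}

\begin{document}
\title{\Large The Kohayakawa--Nagle--R\"odl--Schacht conjecture holds up to a clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kohayakawa--Nagle--R\"odl--Schacht (KNRS) conjecture predicts that every graph $H$ has density at least $d^{e(H)}-o(1)$ in locally $d$-dense graphs. We prove three results that apply to an arbitrary graph $H$ on $n$ vertices.
\begin{itemize}
\item The disjoint union of $H$ and $K_m$ satisfies the KNRS conjecture whenever $m\ge 30n$. So a shortage of copies of $H$ always forces a larger surplus of cliques.
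\item In a host graph of any density, if no complete multipartite graph on $10n$ vertices exceeds its random count and $K_{4n}$ attains its random count, then so does $H$. The error is linear in the error of the hypotheses, with an absolute constant.
\item If $H$ is $k$-degenerate, then $H$ itself has density at least $(d/2)^{O(e(H)\log(k+1))}$ in locally $d$-dense graphs.
\end{itemize}
In particular, every graph is an induced subgraph of a connected KNRS graph of linear order. We do not decide the conjecture for $H$ alone.
\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $t(H,G)$ be the proportion of maps $V(H)\to V(G)$ that are homomorphisms. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $H\sqcup H'$ for a disjoint union. A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$.

\subsection{Background}

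Sidorenko~\cite{S93} conjectured that $t(H,G)\ge t(K_2,G)^{e(H)}$ for all bipartite $H$. A recent preprint of OpenAI~\cite{OAI} gives a counterexample. For non-bipartite $H$, any bound of this kind needs an assumption on the host. An $N$-vertex graph is \emph{$(\rho,d)$-dense} if each vertex set $X$ with $|X|\ge\rho N$ spans at least $\frac d2|X|^2$ edges.

\begin{conj}[Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}]\label{knrs}
Given a graph $H$ and $d,\varepsilon>0$, there is $\rho>0$ such that all large $(\rho,d)$-dense graphs $G$ satisfy $t(H,G)\ge(1-\varepsilon)d^{e(H)}$.
\end{conj}

A graph $H$ for which this holds is called \emph{KNRS}. Examples include complete multipartite graphs~\cite{KNRS}, cycles~\cite{Re}, graphs obtained by certain gluing operations~\cite{JLee,BSW}, cographs~\cite{HLee}, and generalized theta graphs and some chordal graphs~\cite{Li}. Chen, Lin and Ma~\cite{CLM}, extending work of Conlon, Kim, Lee and Lee~\cite{CKLL}, showed that all balanced subdivisions of a regular KNRS graph are KNRS. Each of these results depends on the structure of $H$.

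For Sidorenko's problem, two theorems cover every bipartite graph. Conlon, Fox and Sudakov~\cite{CFS} proved the inequality with a slightly larger exponent. Conlon and Lee~\cite[Corollary~1.4]{CL} proved that every bipartite $H$ has a bipartite companion $H'$ such that $H\sqcup H'$ satisfies it exactly. The closest statements for Conjecture~\ref{knrs} are due to Zhao~\cite{Zhao}. He proved a moment inequality that gives the exponent $\binom{v(H)}2$, and deduced that every $H$ has a \emph{multigraph} companion, obtained by repeating each edge of $H$ many times. As far as we know, it was open whether a simple companion exists.

\subsection{Normalized densities}

In this paper a \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to[0,\infty)$, and
\[
t(H,U)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}U(x_u,x_v)\,dx .
\]
A kernel is \emph{$d$-locally dense} if $\int_{S\times S}U\ge d|S|^2$ for all measurable $S$. A \emph{graphon} is a kernel with values in $[0,1]$. For a graphon $W$ and $d>0$, the number $t(H,W/d)=t(H,W)/d^{e(H)}$ compares the count of $H$ with its count in a random graph of density $d$.

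\begin{myDef}
For a kernel $U$, let $M_r(U)$ be the maximum of $t(F,U)$ over all complete multipartite graphs $F$ on $r$ vertices. The edgeless graph is included, so $M_r(U)\ge1$.
\end{myDef}

When $d$ is fixed, correct normalized counts of $K_2$ and $C_4$ force all other counts~\cite{CGW}. This fails when $d\to0$. Sah, Sawhney, Tidor and Zhao~\cite{SSTZ} constructed sparse graphs in which the normalized density of every $F$ tends to $e^{-T(F)}$, where $T(F)$ is the number of triangles of $F$. So the main difficulty in the results below is that they are uniform in $d$.

\subsection{Our results}

Our main theorem says that a clique of linear order is a companion for every graph.

\begin{thm}\label{main}
Let $H$ be a graph on $n\ge1$ vertices. Then $H\sqcup K_m$ is KNRS for every $m\ge30n$. Moreover, for every $d>0$ and every $d$-locally dense graphon $W$,
\begin{equation}\label{twosided}
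t(K_{10n},W/d)^{-3}\ \le\ t(H,W/d)\ \le\ t(K_n,W/d).
\end{equation}
\end{thm}

Thus, if $H$ falls short of the KNRS bound by a factor $A$, then $K_{10n}$ exceeds it by a factor of at least $A^{1/3}$. If the count of $K_{10n}$ is at most $1+\varepsilon$ times the random count, then all $n$-vertex graphs have the random count up to a factor $(1+\varepsilon)^3$, however small $d$ is.

\begin{cor}\label{induced}
Every graph on $n$ vertices is an induced subgraph of a connected KNRS graph on $31n+1$ vertices.
\end{cor}

We derive Theorem~\ref{main} from a counting lemma that makes no assumption on the host.

\begin{thm}\label{counting}
For every kernel $U$ and every graph $H$ on $n\ge1$ vertices,
\[
\frac{t(K_{4n},U)^4}{M_{10n}(U)^3}\ \le\ t(H,U)\ \le\ M_n(U)\ \le\ M_{10n}(U).
\]
\end{thm}

For example, let $G$ be a graph and let $p>0$ and $0\le\varepsilon<1$. Suppose that $t(F,G)\le(1+\varepsilon)p^{e(F)}$ for all complete multipartite $F$ on $10n$ vertices, and that $t(K_{4n},G)\ge(1-\varepsilon)p^{\binom{4n}2}$. Then $t(H,G)=(1+O(\varepsilon))p^{e(H)}$ for every $n$-vertex graph $H$, with an absolute implied constant.

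For sparse $H$, the clique in Theorem~\ref{main} has many more edges than $H$. Our last result bounds the density of $H$ itself, with an exponent nearly linear in $e(H)$.

\begin{thm}\label{approx}
Let $H$ be a $k$-degenerate graph with at least one edge, let $d\in(0,1]$, and put
\[
\delta=(d/2)^{80(6+\log_2k)\,e(H)}.
\]
Then every $(\delta,d)$-dense graph $G$ satisfies $t(H,G)\ge\delta$.
\end{thm}

One can always take $k\le\sqrt{2e(H)}$. No bound on the maximum degree is needed.

Both proofs embed $H$ in rounds indexed by the vertices of an ordered clique, so that the current clique vertex lies in every candidate set. This device appears in work of Dragani\'c and Sudakov~\cite{DS}, who used it to show that graphs with many cliques contain all large graphs of bounded degree. Such an embedding pays for many edges to the clique that are not edges of $H$. The new point in Theorem~\ref{counting} is that these edges can be removed with no loss in the exponent. We do this by combining Zykov's symmetrization~\cite{Zy} with the conditionally independent copies used in~\cite{Sz,CKLL}. For positive semidefinite kernels, upper bounds by cliques were proved by Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}. The proof of Theorem~\ref{approx} also uses dependent random choice and a partition into layers, as in~\cite{CLee}. Related bounds for Ramsey multiplicity, in which each vertex is charged according to its degree, appear in~\cite{Fold}.

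Section~2 collects the tools, Section~3 contains the proofs, and Section~4 lists what remains open.

\section{Preliminaries}

\subsection{Locally dense graphons}

We use three results of Brada\v{c}, Sudakov and Wigderson. Part (b) is the graphon form of an inequality of Reiher~\cite{Re}.

\begin{lem}[\cite{BSW}, Lemmas 2.6, 2.8 and 2.10]\label{bsw}
\begin{itemize}
\item[(a)] A graph $H$ is KNRS if and only if $t(H,W)\ge d^{e(H)}$ for all $d$ and all $d$-locally dense graphons $W$.
\item[(b)] If $W$ is a $d$-locally dense graphon and $f\ge0$ is bounded and measurable, then $\iint f(x)W(x,y)f(y)\,dx\,dy\ge d(\int f)^2$.
\item[(c)] If in addition $H$ is KNRS, then
\[
\int\prod_{v\in V(H)}f(x_v)\prod_{uv\in E(H)}W(x_u,x_v)\,dx\ge d^{e(H)}\Big(\int f\Big)^{v(H)}.
\]
\end{itemize}
\end{lem}

\subsection{Symmetrization}

\begin{lem}\label{zykov}
Let $U$ be a kernel. Every graph $F$ on at most $r$ vertices satisfies $t(F,U)\le M_r(U)$. If $U=W/d$ for a $d$-locally dense graphon $W$, then $M_r(U)=t(K_r,U)$.
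\end{lem}

\begin{proof}
Isolated vertices do not change densities, so consider graphs on $\{1,\dots,r\}$. Call such a graph \emph{extremal} if it maximizes $t(\cdot,U)$. The maximum is at least $1$.

Let $u,v$ be distinct non-adjacent vertices of $F$. Form $F_u$ by replacing the neighbourhood of $v$ with that of $u$, and define $F_v$ symmetrically. Let $x$ be the vector of variables of the other vertices, and let $g(x)$ be the product of $U$ over the edges avoiding $u$ and $v$. Put $f_u^x(z)=\prod_{w\sim u}U(z,x_w)$ and $h_u(x)=\int f_u^x(z)\,dz$, and likewise for $v$. Then
\[
t(F,U)=\int gh_uh_v,\qquad t(F_u,U)=\int gh_u^2,\qquad t(F_v,U)=\int gh_v^2 .
\]
By Cauchy--Schwarz, $t(F,U)^2\le t(F_u,U)\,t(F_v,U)$. Hence, if $F$ is extremal, so are $F_u$ and $F_v$.

Call two vertices \emph{twins} if they have the same neighbourhood, and take an extremal $F$ with the most pairs of twins. Suppose that $u,v$ are non-adjacent and are not twins. Let their twin classes have sizes $a$ and $b$, where we may assume $a\ge b$. In $F_u$, all twin pairs not involving $v$ survive, while $v$ loses at most $b-1$ twins and gains at least $a$. This is a contradiction. So all non-adjacent pairs are twins, and $F$ is complete multipartite.

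For the second statement, take an extremal $F$ with the most edges. Suppose that $u,v$ are non-adjacent, with $\deg u\ge\deg v$. Then $F_u$ is extremal and $e(F_u)\ge e(F)$. Applying Lemma~\ref{bsw}(b) to each $f_u^x$ gives $t(F_u+uv,U)\ge t(F_u,U)$. So $F_u+uv$ is extremal and has more edges than $F$, a contradiction. Hence $F=K_r$.
\end{proof}

\subsection{Entropy and defect}

We write $\Ent$ for Shannon entropy, with natural logarithms. In this subsection $U$ is a symmetric $N\times N$ matrix with positive entries, viewed as a kernel with $N$ equal steps.

Let $\Gamma$ be a graph and let $X=(X_w)_{w\in V(\Gamma)}$ be a random vector with coordinates in $\{1,\dots,N\}$. The \emph{defect} of a set $A\subseteq V(\Gamma)$ is
\[
D(A)=|A|\log N-\Ent(X_A)-\sum_{uw\in E(\Gamma[A])}\E\log U(X_u,X_w).
\]
The \emph{Gibbs distribution} of $\Gamma[A]$ gives each $x$ probability proportional to $\prod_{uw\in E(\Gamma[A])}U(x_u,x_w)$. The relative entropy of $X_A$ with respect to this distribution equals $D(A)+\log t(\Gamma[A],U)$. Therefore
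\begin{equation}\label{gibbs}
D(A)\ge-\log t(\Gamma[A],U),
\end{equation}
with equality when $X_A$ has the Gibbs distribution. If $w\notin A$ is adjacent to all of $A$, the chain rule gives
\begin{equation}\label{step}
D(A\cup\{w\})-D(A)=\log N-\Ent(X_w\mid X_A)-\sum_{u\in A}\E\log U(X_u,X_w).
\end{equation}

The next lemma is the one that lets us discard auxiliary vertices together with their edges.

\begin{lem}\label{restrict}
Suppose that $2v(\Gamma)\le r$, and put $\sigma=\log M_r(U)$. Then every $B\subseteq V(\Gamma)$ satisfies
\[
-\sigma\le D(B)\le2D(V(\Gamma))+\sigma .
\]
\end{lem}

\begin{proof}
The lower bound follows from \eqref{gibbs} and Lemma~\ref{zykov}.

For the upper bound, glue two copies of $\Gamma$ along $\Gamma[B]$. This gives a simple graph $\Gamma'$ on $2v(\Gamma)-|B|\le r$ vertices. Label it by two copies of $X$ that agree on $B$ and are conditionally independent given $X_B$. This labelling has entropy $2\Ent(X)-\Ent(X_B)$. Each edge of $\Gamma[B]$ occurs once in $\Gamma'$, and every other edge of $\Gamma$ occurs twice. So the defect of $V(\Gamma')$ is $2D(V(\Gamma))-D(B)$. By \eqref{gibbs} and Lemma~\ref{zykov}, this is at least $-\sigma$.
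\end{proof}

\section{The proofs}

\begin{proof}[\bf Proof of Theorem~\ref{counting}]
The upper bounds follow from Lemma~\ref{zykov}. For the lower bound, average $U$ over the cells of a $2^i\times2^i$ grid and add $1/i$. These kernels are uniformly bounded and converge to $U$ in $L^1$, so all homomorphism densities converge. We may therefore assume that $U$ is a positive $N\times N$ matrix. Put
\[
\sigma=\log M_{10n}(U),\qquad D_0=-\log t(K_{4n},U),\qquad \theta=\frac{D_0+\sigma}{n}.
\]
Lemma~\ref{zykov} shows that $\theta\ge0$.

We build a graph $\Gamma$ and a random vector $X$ together. Initially $\Gamma$ is a clique on $Y=\{y_1,\dots,y_{4n}\}$ and $X$ has its Gibbs distribution, so $D(Y)=D_0$. Write $Y_c=\{y_1,\dots,y_c\}$. All vertices of $H$ are initially \emph{waiting}.

We perform rounds $c=4n,4n-1,\dots,1$. A vertex placed in round $c$ will be joined to $Y_{c-1}$ and to no other vertex of $Y$. For a vertex $v$ waiting at the start of round $c$, let $S_c(v)$ be the set of its $H$-neighbours already placed, and put
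\[
B_c(v)=Y_{c-1}\cup S_c(v),\qquad a_c(v)=D\big(B_c(v)\cup\{y_c\}\big)-D\big(B_c(v)\big).
\]
The vertex $y_c$ is adjacent to all of $B_c(v)$, so \eqref{step} applies to $a_c(v)$.

If $a_c(v)>\theta$ for all waiting $v$, we do nothing in round $c$. Otherwise we \emph{place} one waiting vertex $v$ for which $a_c(v)$ is smallest, as follows. Add $v$ to $\Gamma$ with neighbourhood $B_c(v)$. Given all existing coordinates, sample $X_v$ from the conditional distribution of $X_{y_c}$ given $X_{B_c(v)}$.

The pair $(X_{B_c(v)},X_v)$ has the same distribution as $(X_{B_c(v)},X_{y_c})$. Also, given $X_{B_c(v)}$, the new coordinate is independent of the others. So placing $v$ changes $D(V(\Gamma))$ by exactly $a_c(v)$, and does not change the defect of any old set. The choice of $v$ depends on the distribution of $X$ and not on its outcome, so the graph $\Gamma$ is deterministic.

From now on $\Gamma$ denotes the final graph, which has at most $5n$ vertices. Let $z$ be the sum of the values $a_c(v)$ over all placements made. Then
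\begin{equation}\label{total}
D(V(\Gamma))=D_0+z\qquad\text{and}\qquad z\le n\theta .
\end{equation}

\begin{claim}
Every vertex of $H$ is placed.
\end{claim}

\begin{proof}
Suppose that $v$ is never placed, and let $S$ be the final set of its placed neighbours. In a round in which some vertex $u$ is placed, we have $a_c(v)\ge a_c(u)$. In each of the other rounds, of which there are more than $3n$, we have $a_c(v)>\theta$. Hence
\begin{equation}\label{low}
\sum_{c=1}^{4n}a_c(v)>z+3n\theta .
\end{equation}

For an upper bound, expand each $a_c(v)$ by \eqref{step}. The neighbours of $y_c$ in $S$ are exactly the vertices of $S_c(v)$. So the pairs $uy_c$ with $u\in B_c(v)$, taken over all $c$, list each edge of $\Gamma[Y\cup S]$ that meets $Y$ exactly once. Since $S_c(v)\subseteq S$, we also have
\[
\sum_c\Ent\big(X_{y_c}\mid X_{B_c(v)}\big)\ge\sum_c\Ent\big(X_{y_c}\mid X_{Y_{c-1}},X_S\big)=\Ent(X_Y\mid X_S).
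\]
Together with Lemma~\ref{restrict} and \eqref{total}, these facts give
\[
\sum_{c=1}^{4n}a_c(v)\le D(Y\cup S)-D(S)\le2(D_0+z)+2\sigma=2z+2n\theta .
\]
Comparing with \eqref{low} yields $z>n\theta$, which contradicts \eqref{total}.
\end{proof}

By the claim and the construction, $\Gamma$ induces exactly $H$ on $V(H)$. Now \eqref{gibbs}, Lemma~\ref{restrict} and \eqref{total} give
\[
-\log t(H,U)\le D(V(H))\le2(D_0+n\theta)+\sigma=4D_0+3\sigma ,
\]
which is the required lower bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $W$ be a $d$-locally dense graphon with $d>0$, and put $U=W/d$. By Lemma~\ref{zykov}, $t(K_r,U)=M_r(U)\ge1$ for every $r$. So Theorem~\ref{counting} gives \eqref{twosided}.

Let $m\ge30n$. Applying Lemma~\ref{zykov} to three disjoint copies of $K_{10n}$, we get $t(K_m,U)\ge t(K_{10n},U)^3$. Therefore
\[
t(H\sqcup K_m,U)=t(H,U)\,t(K_m,U)\ge1 .
\]
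By Lemma~\ref{bsw}(a), the graph $H\sqcup K_m$ is KNRS.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{induced}]
Let $F=H\sqcup K_{30n}$, and let $F^+$ be obtained by adding a vertex adjacent to all of $F$. Let $W$ be a $d$-locally dense graphon. Apply Lemma~\ref{bsw}(c) with $f=W(z,\cdot)$ and integrate over $z$. By Jensen's inequality,
\[
t(F^+,W)\ge d^{e(F)}\int\Big(\int W(z,x)\,dx\Big)^{v(F)}dz\ge d^{e(F)+v(F)}=d^{e(F^+)}.\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{approx}. Vertices of large degree are embedded first, and their images may reveal much about the clique that is later used for vertices of small degree. To limit this, we prepare many such cliques in a binary tree and choose among them as late as possible.

\begin{proof}[\bf Proof of Theorem~\ref{approx}]
We may assume that $H$ has no isolated vertices. Let $N=v(G)$, $\eta=d/2$ and $\ell=\log(1/\eta)$. For a tuple $\tau$ of vertices of $G$, let $\Nb(\tau)$ be its common neighbourhood; for the empty tuple this is $V(G)$.

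\medskip
\noindent\textbf{Layers.}
Let $j_0$ be the least integer with $2^{j_0}\ge8k$, and put $b_j=\min\{2^j,8k\}$. Set $H_0=H$. Let $V_j$ be the set of vertices of degree at most $b_j$ in $H_j$, and let $H_{j+1}=H_j-V_j$. Each vertex of $V_j$ has at most $b_j$ neighbours in $\bigcup_{i\ge j}V_i$.

Since $e(H_j)\le k\,v(H_j)$, we have $v(H_{j+1})\le v(H_j)/4$ for $j\ge j_0$. So there is a last nonempty layer $V_J$. For $j\le j_0$, each vertex of $H_j$ has degree at least $2^{j-1}$ in $H$. Consequently
\begin{equation}\label{layers}
\sum_j2^j|V_j|\le\sum_{j<j_0}2^j|V_j|+2^{j_0+1}v(H_{j_0})\le4\sum_v\deg_H(v)=8e(H).
\end{equation}
Put $m_j=5b_j$, $s_{-1}=0$ and $s_j=2s_{j-1}+m_j$. Then
\[
\frac{s_j}{2^j}=\sum_{i\le j}\frac{m_i}{2^i}\le\lambda:=5(j_0+2)\le5(6+\log_2k).
\]
In particular, \eqref{layers} gives $\eta^{s_j}\ge\delta$ for all $j\le J$.

\medskip
\noindent\textbf{Frames.}
The only $(-1)$-frame is the empty tuple, and it has weight $1$. For $0\le j\le J$, a \emph{$j$-frame} is a tuple $\tau=(\tau',\tau'',y_1,\dots,y_{m_j})$ in which $\tau'$ and $\tau''$ are $(j-1)$-frames and, for each $c$,
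\[
y_c\in Q_c:=\Nb(\tau',\tau'',y_1,\dots,y_{c-1})\qquad\text{and}\qquad|Q_c|\ge\eta^{s_j}N .
\]
Its weight is $P(\tau)=P(\tau')P(\tau'')\prod_c|Q_c|^{-1}$. By induction, the $j$-frames have total weight at most $1$.

\begin{claim}\label{frames}
For $-1\le j\le J$ we have $\sum_\tau P(\tau)|\Nb(\tau)|/N\ge\eta^{s_j}$, where $\tau$ ranges over the $j$-frames.
\end{claim}

\begin{proof}
The case $j=-1$ is clear. Let $j\ge0$. Consider the partial frames $(\tau',\tau'',y_1,\dots,y_{c-1})$ that satisfy the conditions for the indices below $c$, weighted by the corresponding partial products. Their total weight is at most $1$. Let $\mu_c$ be the weighted sum of $|Q_c|/N$ over them. We show that $\mu_c\ge\eta^{2s_{j-1}+c-1}$ for $1\le c\le m_j+1$; the last case is the claim.

Let $\phi(w)$ be the total weight of the $(j-1)$-frames whose common neighbourhood contains $w$. By Cauchy--Schwarz and induction on $j$, we have $\mu_1=\frac1N\sum_w\phi(w)^2\ge\eta^{2s_{j-1}}$.

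Now suppose that the bound holds for some $c\le m_j$. Then $\mu_c\ge2\eta^{s_j}$, so the partial frames with $|Q_c|<\eta^{s_j}N$ contribute at most $\mu_c/2$. For each of the others, $G[Q_c]$ has average degree at least $d|Q_c|$. Hence $\mu_{c+1}\ge d\mu_c/2=\eta\mu_c$.
\end{proof}

For a random $j$-frame $\tau$ and a finitely valued random variable $Z$, define
\begin{align*}
\Lambda(\tau\mid Z)&=-\E\log P(\tau)-\Ent(\tau\mid Z),\\
\alpha_c(Z)&=\E\log|Q_c|-\Ent(y_c\mid\tau',\tau'',y_1,\dots,y_{c-1},Z).
\end{align*}
Both quantities are nonnegative: the first because the total weight is at most $1$, and the second because $y_c\in Q_c$. Neither decreases when we condition on more variables. The chain rule and subadditivity give
\begin{equation}\label{split}
\Lambda(\tau\mid Z)\ge\Lambda(\tau'\mid Z)+\Lambda(\tau''\mid Z)+\sum_{c=1}^{m_j}\alpha_c(Z).
\end{equation}

\medskip
\noindent\textbf{The embedding.}
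Put $\beta=2\lambda\ell$. We choose random images $x_v\in V(G)$ in stages $j=J,J-1,\dots,0$, placing $V_j$ in stage $j$. At any moment, $S(v)$ denotes the set of neighbours of $v$ already placed.

Stage $j$ starts with a random $j$-frame $\tau_j$ whose entries are adjacent to all images chosen so far. Throughout the stage we maintain
\begin{equation}\label{inv}
\Lambda(\tau_j\mid x_{S(v)})\le2^j\beta\,(1+|S(v)|)\qquad\text{for every unplaced }v.
\end{equation}
To begin, choose $\tau_J$ with probability proportional to its weight. By Claim~\ref{frames}, the total weight is at least $\eta^{s_J}$. So $\Lambda(\tau_J)\le s_J\ell\le2^J\beta$, as \eqref{inv} requires.

In stage $j$, write $\tau_j=(\tau',\tau'',y_1,\dots,y_{m_j})$ and perform rounds $c=m_j,\dots,1$. At the start of round $c$, call an unplaced vertex $v\in V_j$ \emph{ready} if $\alpha_c(x_{S(v)})\le2^{j-1}\beta$. Choose a maximal independent set of ready vertices. For each $v$ in this set in turn, choose $x_v$ uniformly from
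\[
C_v=Q_c\cap\Nb(x_{S(v)}).
\]
As in the previous proof, the schedule depends only on distributions and is therefore deterministic.

Every image from an earlier round or stage is adjacent to $y_c$, so $y_c\in C_v$. The set $C_v$ is determined by $\tau',\tau'',y_1,\dots,y_{c-1}$ and $x_{S(v)}$. Hence
\begin{equation}\label{cost}
\Ent(x_v\mid\text{all earlier choices})=\E\log|C_v|\ge\E\log|Q_c|-\alpha_c(x_{S(v)})\ge\log N-2^j\beta ,
\end{equation}
where the last step uses $s_j\ell\le2^{j-1}\beta$. If $Z$ consists of earlier images, it follows that
\[
\Lambda(\tau_j\mid Z,x_v)-\Lambda(\tau_j\mid Z)=\Ent(x_v\mid Z)-\Ent(x_v\mid Z,\tau_j)\le2^j\beta .
\]
So placing $v$ preserves \eqref{inv}.

\begin{claim}
Every vertex of $V_j$ is placed in stage $j$.
\end{claim}

\begin{proof}
Suppose that $v\in V_j$ is not, and let $S$ be the set $S(v)$ at the end of the stage. Then $|S|\le b_j$, so there are at least $4b_j$ rounds in which no neighbour of $v$ is placed. By maximality, $v$ is not ready in these rounds, and thus $\alpha_c(x_S)>2^{j-1}\beta$ for each of them. From \eqref{split} and \eqref{inv} we obtain
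\[
2^{j+1}\beta b_j<\Lambda(\tau_j\mid x_S)\le2^j\beta(1+b_j),
\]
which is impossible because $b_j\ge1$.
\end{proof}

If $j\ge1$, let $\tau_{j-1}$ be $\tau'$ or $\tau''$ according to an independent fair coin. Its entries are adjacent to all images chosen so far. Conditioning on the coin and using \eqref{split}, we get
\[
\Lambda(\tau_{j-1}\mid x_{S(v)})\le\tfrac12\big(\Lambda(\tau'\mid x_{S(v)})+\Lambda(\tau''\mid x_{S(v)})\big)\le\tfrac12\Lambda(\tau_j\mid x_{S(v)}).
\]
So \eqref{inv} holds at the start of stage $j-1$.

After stage $0$, the vector $x$ is a random homomorphism from $H$ to $G$. By the chain rule, \eqref{cost} and \eqref{layers},
\[
\log t(H,G)\ge\Ent(x)-v(H)\log N\ge-\beta\sum_j2^j|V_j|\ge-16\lambda\ell\,e(H)\ge\log\delta .\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} shows that no induced subgraph, and not even a component, can by itself prevent a graph from being KNRS. It also shows that Conjecture~\ref{knrs} is equivalent to the statement that components of KNRS graphs are KNRS.

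Chen, Lin and Ma~\cite{CLM} proved that subdividing every edge of a KNRS graph $2k-1$ times gives a graph satisfying Sidorenko's inequality. By Theorem~\ref{main}, this applies to $H\sqcup K_m$ for every $H$ and every $m\ge30v(H)$. Our results do not answer their question of whether a KNRS bound with a constant factor depending on $H$ implies the exact bound.

We were unable to remove the factor $\log k$ from Theorem~\ref{approx}. It arises because each layer with $2^j<8k$ needs cliques of its own. Is there an absolute constant $C$ such that $t(H,W)\ge d^{Ce(H)}$ for every graph $H$ and every $d$-locally dense graphon $W$? More strongly, is $H\sqcup K_m$ KNRS as soon as $m\ge C\sqrt{e(H)}$? Theorem~\ref{main} confirms the stronger statement for graphs of any fixed positive edge density, with $C$ depending on that density.

\end{document}
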